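\documentclass[12pt,twoside,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\D{{\mathbb D}}
\def\T{{\mathbb T}}
\def\E{{\mathbb E}}
\def\PP{{\mathbb P}}
\def\MM{{\mathcal M}}
\def\eps{\varepsilon}

\title{The Cyclicity Threshold \\ for Random Power Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find a necessary and sufficient condition for a random power series with regularly varying
coefficients to be cyclic for the backward shift on a Dirichlet-type space. In particular,
$\sum\pm n^{-s}z^n$ is almost surely cyclic in the Dirichlet space if $s\geq 3/2$, and almost surely
non-cyclic if $1<s<3/2$. We also locate the threshold for Steinhaus and Gaussian series in $\ell^p$,
$1\leq p<2$.
\end{abstract}

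\maketitle

\section{Introduction}\label{sec1}

A principle that goes back to Borel says that a power series with random coefficients cannot be
continued beyond its circle of convergence. Steinhaus, Paley, Zygmund and Ryll-Nardzewski turned it
into theorems on analytic continuation, see \cite{K}. Stronger forms of the natural boundary were
obtained more recently in \cite{BS, DV}.

In operator theory the part of non-continuable functions is played by the cyclic vectors of the
backward shift
$$Bf(z)=\frac{f(z)-f(0)}z,$$
that is, the functions $f$ whose orbit $\{B^nf\}_{n\geq0}$ spans a dense subspace. By the theorem of
Douglas, Shapiro and Shields \cite{DSS}, cyclicity in the Hardy space $H^2$ is equivalent to the
absence of a pseudocontinuation. Nikolski and Sarason asked whether a randomly chosen vector of $H^2$
is cyclic. Abakumov and Poltoratski \cite{AP} proved that it is: a series in $H^2$ with independent
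coefficients is almost surely cyclic, unless it is a fixed function plus a random polynomial.

Here we study this question in the Dirichlet-type spaces
$$D_\alpha=\Big\{f:\ \|f\|_{D_\alpha}^2=\sum_{n\geq0}(n+1)^\alpha|\hat f(n)|^2<\infty\Big\},
\qquad\alpha>0,$$
where $D_1$ is the classical Dirichlet space. The theorem of \cite{DSS} fails in this setting.
Aleman, Richter and Ross \cite{ARR} showed that a non-cyclic vector of the Dirichlet space need not
have a pseudocontinuation, and Ross and Shapiro \cite{RS1, RS2} developed a weaker notion of
continuation for such vectors. See \cite{ARS} for the corresponding invariant subspaces and
\cite{Ab} for cyclicity of lacunary series.

Under the pairing $\langle f,g\rangle=\sum\hat f(n)\hat g(n)$ the dual of $D_\alpha$ is the weighted
Bergman space $D_{-\alpha}$. Thus $f$ is cyclic in $D_\alpha$ exactly when its annihilator
$$\MM_f=\{g\in D_{-\alpha}:\ \langle f,z^ng\rangle=0\text{ for all }n\geq0\}$$
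is zero. This subspace is invariant under multiplication by $z$, and $\dim\MM_f/z\MM_f$ is called its
index. In $H^2$ the index of an invariant subspace is at most one. Bergman spaces have subspaces of
larger index \cite{ABFP}; Hedenmalm \cite{H} gave the first concrete example.

We consider the series
\begin{equation}\label{e1}
F(z)=\sum_{n=0}^\infty a_n\xi_nz^n.
\end{equation}
Throughout the paper the $\xi_n$ are independent, identically distributed, non-constant complex
random variables with $\E|\xi_n|^2<\infty$. The sequence $a_n>0$ is square summable and regularly
varying: for some $s$ and every $t>0$ we have $a_{[tn]}/a_n\to t^{-s}$. Our main result decides the
cyclicity of all such series.

\begin{theorem}\label{t1}
Let $\alpha>0$ and $\sum n^\alpha a_n^2<\infty$, so that the series \eqref{e1} belongs to $D_\alpha$
almost surely. Consider the sum
\begin{equation}\label{e2}
\sum_{n=1}^\infty\frac1{n^{\alpha+3/2}\,a_n}.
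\end{equation}

(i) If \eqref{e2} diverges, then $F$ is cyclic in $D_\alpha$ almost surely.

(ii) If \eqref{e2} converges, then $F$ is non-cyclic in $D_\alpha$ almost surely. Moreover, its
annihilator almost surely has index two and no common zeros in the unit disk $\D$. The same holds for
$f+F$, where $f$ is any fixed function in $D_\alpha$.
\end{theorem}

\begin{remark}
The series $\sum_{n\geq2}\pm n^{-s}(\log n)^tz^n$, $s>1$, is almost surely cyclic in the Dirichlet
space if $s>3/2$, or if $s=3/2$ and $t\leq1$. In all other cases it is almost surely non-cyclic,
although by \cite{AP} it has no pseudocontinuation across any arc. So it is the larger random series
that fail to be cyclic.
\end{remark}

The last assertion of (ii) gives an answer that does not refer to a particular distribution. A Borel
subset of a separable Banach space is Haar null \cite{Ch} if some Borel probability measure vanishes
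on all its translates. It follows from \cite{AP} that the non-cyclic vectors of $H^2$ form a Haar null
set. For every $\alpha>0$ the opposite is true.

\begin{corollary}\label{c1}
The cyclic vectors of $D_\alpha$, $\alpha>0$, form a dense $G_\delta$-set which is Haar null.
\end{corollary}

The dichotomy of \cite{AP} does hold, with no assumptions on the distributions, for series that are
twice as smooth as the space requires.

\begin{theorem}\label{t2}
Let $\alpha>0$. Suppose that $F=\sum X_nz^n$ has independent coefficients and belongs to $D_{2\alpha}$
almost surely. Then either $F$ is cyclic in $D_\alpha$ almost surely, or $F$ almost surely differs from
a fixed function by a polynomial.
\end{theorem}

By Theorem \ref{t1}, no smaller exponent can replace $2\alpha$ here. Our last result concerns the
space $\ell^p$ of power series with $p$-summable coefficients.

\begin{theorem}\label{t3}
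Let $1\leq p<2$ and $s>1/p$. Let $F=\sum(n+1)^{-s}\xi_nz^n$, where the $\xi_n$ are Steinhaus or standard
complex Gaussian variables. Then, almost surely, $F$ is cyclic in $\ell^p$ if $s>\frac2p-\frac12$ and
non-cyclic if $s<\frac2p-\frac12$.
\end{theorem}

In $\ell^p$ we do not settle the critical value of $s$, nor the non-cyclicity of Rademacher series.

In Section \ref{sec2} we use matrix spectral factorization to attach two approximate annihilators to
any function in $H^2$. We then prove that for a random function their size is bounded independently
of the accuracy of the approximation. This estimate is an analogue of Wegner's bound for random
operators \cite{W}, and condition \eqref{e2} resembles Carleman's test for Jacobi matrices. The proof
compares two realizations of the series, as in \cite{K, AP}, and multiplies their approximate
annihilators, as one does with exact ones to see that the non-cyclic vectors of $H^2$ form a linear
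space \cite{DSS}. Theorems \ref{t1} and \ref{t2} are deduced in Section \ref{sec3}, and Theorem
\ref{t3} in Section \ref{sec4}.

\section{Approximate annihilators}\label{sec2}

We write $\|\cdot\|_q$ for the norm in $L^q(\T)$, and $P_+$, $P_-$ for the projections of $L^2(\T)$ onto
$H^2$ and its orthogonal complement. Regular variation is used only through Potter's bounds
\cite{BGT}: for each $\eps>0$,
\begin{equation}\label{e3}
C_\eps^{-1}(k/n)^{-s-\eps}\leq a_k/a_n\leq C_\eps(k/n)^{-s+\eps},\qquad k\geq n\geq1.
\end{equation}

For $f\in H^2$ put $\varphi_f(\zeta)=\sum_{n\geq0}\hat f(n)\zeta^{-n-1}$, $\zeta\in\T$. If $g\in H^2$, then
\begin{equation}\label{e4}
\widehat{\varphi_fg}(-n-1)=\langle f,z^ng\rangle,\qquad
\widehat{\varphi_fg}(n)=\langle f,B^{n+1}g\rangle,\qquad n\geq0.
\end{equation}
Hence $g$ annihilates the orbit of $f$ when $\varphi_fg\in H^1$. We will construct functions $g$ for
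which $\varphi_fg$ is close to an analytic function, using the following classical result.

\begin{theorem}\label{t4}\cite{WM}
Let $W$ be an integrable positive definite matrix function on $\T$ with $\log\det W\in L^1$. Then
$W=O^*O$ a.e., where the square matrix $O$ has entries in $H^2$ and $\det O$ is outer.
\end{theorem}

\begin{lemma}\label{l1}
Let $f\in H^2$ and $\eta>0$. There exist $g_1,g_2\in H^\infty$ and $h_1,h_2\in H^2$ such that, with
$\psi_i=\varphi_fg_i-h_i$,
$$U=\begin{pmatrix}\eta^{1/2}g_1&\eta^{1/2}g_2\\ \eta^{-1/2}\psi_1&\eta^{-1/2}\psi_2\end{pmatrix}
\in SU(2)\quad\text{a.e. on }\T.$$
They satisfy
\begin{equation}\label{e5}
g_2h_1-g_1h_2=1\quad\text{in }\D.
\end{equation}
The function
$$m(z)=m_{f,\eta}(z)=|g_1(z)|^2+|g_2(z)|^2$$
does not depend on their choice. It satisfies $0<m\leq1/\eta$ and is continuous in
$(f,z)\in H^2\times\D$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{t4} to $W=A^*A$, where
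$$A=\begin{pmatrix}\eta^{1/2}&0\\ \eta^{-1/2}\varphi_f&-\eta^{-1/2}\end{pmatrix}.$$
The outer function $\det O$ has modulus one on $\T$, so it is constant. We may assume that
$\det O=-1=\det A$. Then
$$M=O^{-1}=\begin{pmatrix}g_1&g_2\\h_1&h_2\end{pmatrix}$$
has entries in $H^2$, and $U=AM\in SU(2)$. The first row of $U$ is a unit vector, whence
$g_i\in H^\infty$ and $m\leq1/\eta$. The equality $\det U=1$ is \eqref{e5}, and it implies $m>0$.

If $\tilde U=A\tilde M$ is another solution, then both $V=U^{-1}\tilde U=M^{-1}\tilde M$ and
$V^*=\tilde M^{-1}M$ have entries in $H^1$. So $V$ is a constant unitary matrix, and $m$ is the same for
the two solutions.

Now let $f_k\to f$ in $H^2$. Take any subsequence along which the corresponding functions
$g_{i,k},\psi_{i,k}$ have weak-$*$ limits $g_i,\psi_i$ in $L^\infty$. Then $h_{i,k}$ tends to
$h_i=\varphi_fg_i-\psi_i$ weakly in $L^2$. The analytic functions converge locally uniformly in $\D$, so
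\eqref{e5} holds in the limit. The limit matrix $U$ is a.e. a contraction with determinant one, hence
it lies in $SU(2)$. By uniqueness, $m_{f_k,\eta}\to m_{f,\eta}$ locally uniformly.
\end{proof}

The main result of this section is the following estimate. For $x\in\D$ put
$$N=N(x)=\Big[\frac1{1-|x|}\Big],\qquad\sigma(x)=\sqrt N\,a_N.$$

\begin{theorem}\label{t5}
Let $F$ be the series \eqref{e1}, $f\in H^2$ and $q\geq1$. Then
$$\E\,m_{f+F,\eta}(x)^q\leq C_q\,\sigma(x)^{-q},\qquad x\in\D,$$
where $C_q$ does not depend on $x$, $\eta$ or $f$.
\end{theorem}

The proof rests on three lemmas. The first one shows that $m$ cannot be large for two functions that
differ by a sizeable polynomial.

\begin{lemma}\label{l2}
Let $f,\tilde f\in H^2$ differ by a polynomial of degree less than $n$, where $n\geq1$. Put
$m=m_{f,\eta}$, $\tilde m=m_{\tilde f,\eta}$, and let $P$ be the polynomial
$z^n(\varphi_f-\varphi_{\tilde f})$.

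a) $|P(0)|\sqrt{m(0)\tilde m(0)}\leq1$.

b) If $|x|<\rho<1$ and $\omega$ is the harmonic measure of the disk $\rho\D$ at $x$, then
$$|P(x)|\sqrt{m(x)\tilde m(x)}\leq3+2\Big(\frac{|x|}\rho\Big)^n\int|P|\,d\omega\,
\Big(\int m\,d\omega\int\tilde m\,d\omega\Big)^{1/2}.$$
\end{lemma}

\begin{proof}
Choose a unit vector $v\in\mathbb C^2$ such that $g=v_1g_1+v_2g_2$ satisfies $|g(x)|^2=m(x)$. Let $h$
and $\psi$ be the same combinations of $h_i$ and $\psi_i$. Then $|g|^2\leq m$ in $\D$, and
$\eta|g|^2+\eta^{-1}|\psi|^2=1$ on $\T$. Define $\tilde g,\tilde h,\tilde\psi$ in the same way for
$\tilde f$, and put $G=g\tilde g$, $k=h\tilde g-\tilde hg$. On $\T$ we have
$$PG-z^nk=z^n(\psi\tilde g-\tilde\psi g).$$
The left side is in $H^2$, and the right side has modulus at most one by the Cauchy--Schwarz
inequality. Therefore $|PG-z^nk|\leq1$ in $\D$. For $x=0$ this gives a).

Since $|k|^{1/2}$ is subharmonic,
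$$|x^nk(x)|\leq\Big(\frac{|x|}\rho\Big)^n\Big(1+\int|PG|^{1/2}d\omega\Big)^2
\leq2+2\Big(\frac{|x|}\rho\Big)^n\int|P|\,d\omega\int|G|\,d\omega.$$
As $|P(x)G(x)|\leq1+|x^nk(x)|$ and $|G|\leq\sqrt{m\tilde m}$, we obtain b).
\end{proof}

The other two lemmas concern the concentration function
$$Q(Z,r)=\sup_{\zeta\in\mathbb C}\PP(|Z-\zeta|\leq r).$$

\begin{lemma}\label{l3}
Let $Y_1,\dots,Y_d$ be independent random vectors and let $\ell_1,\dots,\ell_d$ be complex Borel
functions. Suppose that a Borel set $E$ has the following property: if $y,\tilde y\in E$ and
$y_k=\tilde y_k$ for all $k>i$, then $|\ell_i(y_i)-\ell_i(\tilde y_i)|\leq r$. Then
$$\PP\big((Y_1,\dots,Y_d)\in E\big)\leq\prod_{i=1}^dQ(\ell_i(Y_i),r).$$
\end{lemma}

\begin{proof}
The section of $E$ obtained by fixing $y_d$ has the same property with $d-1$ in place of $d$. It is
empty unless $\ell_d(y_d)$ lies in a certain closed disk of radius $r$. Apply Fubini's theorem and
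induction.
\end{proof}

\begin{lemma}\label{l4}
There is $c>0$, depending only on the distribution of $\xi_n$, such that
$Q\big(\sum_{n=1}^Nb_n\xi_n,\ cb\sqrt N\big)\leq1-c$ whenever $|b_1|,\dots,|b_N|\geq b>0$.
\end{lemma}

\begin{proof}
We use the Kolmogorov--Rogozin inequality \cite{Ro}: for independent real variables $Z_n$ and
$R\geq r>0$,
$$Q\Big(\sum Z_n,R\Big)\leq C\frac Rr\Big(\sum\big(1-Q(Z_n,r)\big)\Big)^{-1/2}.$$
Choose $r,\kappa>0$ with $Q(\xi_n,2r)\leq1-2\kappa$. For each $n$, the real or the imaginary part of
$b_n\xi_n$ satisfies $Q(\,\cdot\,,rb)\leq1-\kappa$, and the same choice works for at least $N/2$
indices. If $c\sqrt N\geq r$, the quantity in question is therefore at most
$Ccr^{-1}(\kappa/2)^{-1/2}$, which is less than $1/2$ for small $c$. If $c\sqrt N<r$, conditioning on
all summands but one gives the bound $1-2\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t5}]
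After moving $\E F$ into $f$ we may assume that $\E\xi_n=0$. Write $m=m_{f+F,\eta}$ and
$$\mathcal A=\sup_{x\in\D}\ \sigma(x)^q\,\E\,m(x)^q.$$
This number is finite, because $\sigma$ is bounded and $m\leq1/\eta$. We will show that
$\mathcal A\leq\mathcal A/2+C$. No constant below depends on $x$, $\eta$ or $f$.

Fix $x$ and put $N=N(x)$, $\sigma=\sigma(x)$, $\rho=(1+|x|)/2$. Let $\omega$ be as in Lemma \ref{l2} and
let $\bar m=\int m\,d\omega$. By \eqref{e3}, $\sigma\leq C_0\sigma(\rho)$, so
$\E(\sigma\bar m)^q\leq C_0^q\mathcal A$. With $K=2C_0$, the event $\{\bar m>Km(x)\}$ contributes at
most $\mathcal A/2$ to $\E(\sigma m(x))^q$. It is therefore enough to prove that
\begin{equation}\label{e6}
\PP\big(\sigma m(x)\geq t,\ \bar m\leq Km(x)\big)\leq2t^{-q-1}
\end{equation}
for all $t$ larger than a constant.

Put $d=\lceil\log^2t\rceil\geq2$ and $L=dN$. For $i=1,\dots,d$ define
$$I_i=\{n:\ iL-N\leq n<iL\},\qquad P_i(z)=\sum_{n\in I_i}a_n\xi_nz^{iL-1-n}.$$
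The blocks $I_i$ are disjoint and lie in $[N,d^2N]$. By \eqref{e3},
\begin{equation}\label{e7}
d^{-C}a_N\leq a_n\leq d^Ca_N,\qquad n\in I_i.
\end{equation}
Hence $J=\sum_i\int|P_i|\,d\omega$ satisfies $\E J\leq Cd^{C+1}\sigma$, and
$\PP(J>t^{q+2}\sigma)\leq t^{-q-1}$ for large $t$.

Fix the variables $\xi_n$ outside the blocks, and put $Y_i=(\xi_n)_{n\in I_i}$. Let $E$ be the set of
values of $(Y_1,\dots,Y_d)$ for which
$$\sigma m(x)\geq t,\qquad\bar m\leq Km(x),\qquad J\leq t^{q+2}\sigma.$$
It is closed by Lemma \ref{l1}. Take two points of $E$ that agree in the blocks $I_k$ with $k>i$.
Lemma \ref{l2} applies to the two corresponding functions, with $n=iL$ and
$$P=\sum_{k\leq i}z^{(i-k)L}(P_k-\tilde P_k).$$
We have $|x|\leq|x|/\rho\leq1-(1-|x|)/2$ and $1-|x|\geq1/(2N)$, so
$|x|^L\leq(|x|/\rho)^L\leq e^{-d/4}$. Dividing inequality b) by $\sqrt{m(x)\tilde m(x)}$, we get
$$|P(x)|\leq3\sigma/t+4Ke^{-d/4}t^{q+2}\sigma.$$
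Since $|P_k(x)|\leq\int|P_k|\,d\omega$, the terms with $k<i$ contribute at most
$2e^{-d/4}t^{q+2}\sigma$ to $P(x)$. By the choice of $d$, for large $t$ we obtain
$$|P_i(x)-\tilde P_i(x)|\leq4\sigma/t.$$

On the other hand, $|x|^j\geq(1-1/N)^{j}\geq1/e$ for $0\leq j<N$. By \eqref{e7}, $P_i(x)$ is a
combination of $N$ variables $\xi_n$ with coefficients of modulus at least $b=d^{-C}a_N/e$. For large
$t$ we have $4\sigma/t\leq cb\sqrt N$, so $Q(P_i(x),4\sigma/t)\leq1-c$ by Lemma \ref{l4}. Now Lemma
\ref{l3} shows that the conditional probability of $E$ is at most $(1-c)^d$. This is less than
$t^{-q-1}$ for large $t$, and \eqref{e6} follows.
\end{proof}

At the origin no regularity is needed. Following \cite{AP}, for a series $\sum X_nz^n$ we put
$\epsilon_n=1-\max_\zeta\PP(X_n=\zeta)$. A family of random variables $Z$ is bounded in probability if
$\PP(|Z|\geq t)\to0$ as $t\to\infty$, uniformly over the family.

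\begin{corollary}\label{c2}
Suppose that $F=\sum X_nz^n$ has independent coefficients, belongs to $H^2$ almost surely, and
$\sum\epsilon_n=\infty$. Then the variables $m_{F,\eta}(0)$, $\eta>0$, are bounded in probability.
\end{corollary}

\begin{proof}
In Lemma \ref{l2} the number $P(0)$ is the coefficient of $z^{n-1}$ in $f-\tilde f$. So, after
conditioning on $X_n$ for $n\geq d$, Lemmas \ref{l2} a) and \ref{l3} give
$$\PP(m_{F,\eta}(0)\geq t)\leq\prod_{n<d}Q(X_n,1/t).$$
As $t\to\infty$ the right side tends to $\prod_{n<d}(1-\epsilon_n)$, which is arbitrarily small for
large $d$.
\end{proof}

\section{Cyclicity in Dirichlet-type spaces}\label{sec3}

The set of cyclic vectors in $D_\alpha$, or in $\ell^p$, equals
$$\bigcap_{n\geq0}\ \bigcap_{k\geq1}\ \bigcup_P\ \{f:\ \|P(B)f-z^n\|<1/k\},$$
where $P$ runs over all polynomials. It is a $G_\delta$-set, so cyclicity is an event.

To prove non-cyclicity we let $\eta$ tend to zero. Identity \eqref{e5} prevents the approximate
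annihilators from vanishing in the limit.

\begin{lemma}\label{l5}
Let $f\in D_\alpha$, $\alpha>0$. Suppose that along some sequence $\eta\to0$ the functions $g_1,g_2$ of
Lemma \ref{l1} converge weakly in $D_{-\alpha}$ to $G_1,G_2$. Then $G_1$ and $G_2$ belong to $\MM_f$
and have no common zeros in $\D$, and the index of $\MM_f$ is two.
\end{lemma}

\begin{proof}
We have $|\psi_i|\leq\eta^{1/2}$. By \eqref{e4},
$\langle f,z^ng_i\rangle=\hat\psi_i(-n-1)\to0$, so $G_i\in\MM_f$.

The norm of $B^n$ on $D_{-\alpha}$ is $(n+1)^{\alpha/2}$. Hence, for $x\in\D$,
$$\Lambda_x(g)=\sum_{n\geq0}x^n\langle f,B^{n+1}g\rangle$$
is a bounded functional on $D_{-\alpha}$. By \eqref{e4},
$h_i(x)=\Lambda_x(g_i)-(P_+\psi_i)(x)\to\Lambda_x(G_i)$. Passing to the limit in \eqref{e5}, we get
\begin{equation}\label{e8}
G_2(x)\Lambda_x(G_1)-G_1(x)\Lambda_x(G_2)=1,\qquad x\in\D.
\end{equation}
Thus $G_1$ and $G_2$ have no common zeros. Identity \eqref{e8} at $x=0$ also shows that
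$g\mapsto(g(0),\langle f,Bg\rangle)$ maps $\MM_f$ onto $\mathbb C^2$. The kernel of this map is
$z\MM_f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1} (ii)]
The quantity $\|g\|^2_{D_{-\alpha}}$ is comparable to the integral of $|g|^2$ against the measure
$(1-|z|)^{\alpha-1}dA(z)$ on $\D$. The mass of the annulus $\{N(z)=n\}$ is at most $Cn^{-\alpha-1}$.
So, by Theorem \ref{t5}, the functions $g_1,g_2$ associated with $f+F$ satisfy
\begin{equation}\label{e9}
\E\big(\|g_1\|_{D_{-\alpha}}^2+\|g_2\|_{D_{-\alpha}}^2\big)
\leq C\sum_{n\geq1}\frac1{n^{\alpha+3/2}a_n}
\end{equation}
for every $\eta>0$. If the sum is finite, then by Fatou's lemma $g_1$ and $g_2$ are almost surely
bounded in $D_{-\alpha}$ along a subsequence of $\eta=1/k$. Pass to a weakly convergent subsequence and
apply Lemma \ref{l5}.
\end{proof}

In the other direction, an upper bound for $m(0)$ forces every annihilator to be large. This is the
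content of the next two lemmas.

\begin{lemma}\label{l6}
In the setting of Lemma \ref{l1}, let $g\in H^2$ and $\psi\in L^1$ satisfy $\varphi_fg-\psi\in H^1$.
Then the vector $\chi=U^{-1}(\eta^{1/2}g,\eta^{-1/2}\psi)^T$ has entries in $H^1$, and
$g=\chi_1g_1+\chi_2g_2$. In particular,
$$|g(0)|\leq m(0)^{1/2}\big(\eta^{1/2}\|g\|_1+\eta^{-1/2}\|\psi\|_1\big).$$
\end{lemma}

\begin{proof}
Put $h=\varphi_fg-\psi$. Since $U=AM$, we have
$$\chi=M^{-1}(g,h)^T=(g_2h-h_2g,\ h_1g-g_1h)^T.$$
This gives the first two assertions. The last one follows because $|\chi(0)|$ does not exceed the
mean of $|\chi|$ over $\T$, and $U$ is unitary.
\end{proof}

Let $S_jf=\sum_{n<2^j}\hat f(n)z^n$, $j\geq0$.

\begin{lemma}\label{l7}
Let $0<\alpha<\beta$. Suppose that $F=\sum X_nz^n$ has independent coefficients, belongs to $D_\beta$
almost surely, and $\sum\epsilon_n=\infty$. Suppose also that there are numbers $\eta_j>0$ such that
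$\sum_j(2^{\alpha j}\eta_j)^{-1}=\infty$ and the variables
$$V_j=\frac{\|F-S_jF\|_{D_\beta}}{2^{\beta j/2}\eta_j}$$
are bounded in probability. Then $F$ is cyclic in $D_\alpha$ almost surely.
\end{lemma}

\begin{proof}
Put $c_j=(2^{\alpha j}\eta_j)^{-1}$ and $Z_j=m_{F,\eta_j}(0)(1+V_j)^2$. We first check that
\begin{equation}\label{e10}
\sum_jc_j/Z_j=\infty\quad\text{almost surely.}
\end{equation}
By Corollary \ref{c2}, for each $\eps>0$ there is $K$ with $\PP(Z_j>K)\leq\eps$ for all $j$. By Markov's
inequality, with probability at least $1-2\eps$ the indices with $Z_j\leq K$ carry at least half of the
sum $\sum_{j\leq n}c_j$. In that case $\sum_jc_j/Z_j\geq(2K)^{-1}\sum_{j\leq n}c_j$. Letting
$n\to\infty$ and then $\eps\to0$, we obtain \eqref{e10}.

Fix a realization for which \eqref{e10} holds, and let $g\in\MM_F$. Put
$$b_l=2^{-\alpha l/2}\|S_{l+1}g\|_2,\qquad
d_j=\Big(\sum_{l\geq j}2^{(\alpha-\beta)(l-j)}b_l^2\Big)^{1/2}.$$
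Since $g\in D_{-\alpha}$, we have $\sum b_l^2<\infty$, and hence $\sum d_j^2<\infty$. Let
$F_l=S_{l+1}F-S_lF$. For a fixed $j$ define
$$\psi=\sum_{l\geq j}\varphi_{F_l}\,(S_jg-S_{l+1}g).$$
By the Cauchy--Schwarz inequality,
$$\|\psi\|_1\leq\sum_{l\geq j}2^{\beta l/2}\|F_l\|_2\cdot2^{(\alpha-\beta)l/2}b_l
\leq V_j\,\eta_j\,2^{\alpha j/2}d_j.$$
Also $\|S_jg\|_1\leq2^{\alpha j/2}d_j$. Next,
$$\varphi_FS_jg-\psi=\varphi_{S_jF}\,S_jg+\sum_{l\geq j}\varphi_{F_l}\,S_{l+1}g.$$
The degrees of $S_jF$ and $F_l$ are less than $2^j$ and $2^{l+1}$ respectively. So for $n\geq0$ the
Fourier coefficient of this function at $-n-1$ is
$$\langle S_jF,z^ng\rangle+\sum_{l\geq j}\langle F_l,z^ng\rangle=\langle F,z^ng\rangle=0.$$
Thus Lemma \ref{l6} applies to $S_jg$ and $\psi$. With $\eta=\eta_j$ it gives
$|g(0)|^2c_j/Z_j\leq d_j^2$. Summing over $j$ and using \eqref{e10}, we conclude that $g(0)=0$.

Each series $B^kF$ satisfies the hypotheses of the lemma with the same $\eta_j$. Hence, almost surely,
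for every $k$ all elements of $\MM_{B^kF}$ vanish at the origin. A non-zero $g\in\MM_F$ could be written
as $z^kv$ with $v(0)\neq0$, and then $v\in\MM_{B^kF}$. Therefore $\MM_F=\{0\}$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1} (i)]
By \eqref{e3}, the divergence of \eqref{e2} forces $s\geq\alpha+1/2$. Take $\beta=3\alpha/2$ and
$\eta_j=2^{j/2}a_{2^j}$. Grouping the terms of \eqref{e2} dyadically, we see that
$\sum(2^{\alpha j}\eta_j)^{-1}=\infty$. Since $\beta-2s<-1$, \eqref{e3} also gives
$$\E\|F-S_jF\|_{D_\beta}^2=\E|\xi_0|^2\sum_{n\geq2^j}(n+1)^\beta a_n^2\leq C2^{\beta j}\eta_j^2.$$
Finally, $\epsilon_n$ is a positive constant. So Lemma \ref{l7} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
If $\sum\epsilon_n<\infty$, then by the Borel--Cantelli lemma almost surely all but finitely many
$X_n$ take their most probable values. This is the second alternative. If $\sum\epsilon_n=\infty$,
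apply Lemma \ref{l7} with $\beta=2\alpha$ and $\eta_j=2^{-\alpha j}$, so that
$V_j\leq\|F\|_{D_{2\alpha}}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Density follows from Theorem \ref{t2}, applied to the sum of a polynomial and
$\eps\sum\pm2^{-n}z^n$. Now choose $s$ with $(\alpha+1)/2<s<\alpha+1/2$. By Theorem \ref{t1} (ii), the
distribution of $\sum\pm(n+1)^{-s}z^n$ vanishes on every translate of the set of cyclic vectors.
\end{proof}

\section{Cyclicity in $\ell^p$}\label{sec4}

In this section $F=\sum X_kz^k$, $X_k=(k+1)^{-s}\xi_k$, is the series of Theorem \ref{t3}, and
$\gamma=s-1/2>0$. By Theorem \ref{t5}, the first $n$ Taylor coefficients of $g_1$ and $g_2$ have
$\ell^2$-norm of order at most $n^{\gamma/2}$. To obtain an annihilator in the dual of $\ell^p$ we show
that this mass is spread evenly over the coefficients. We work with the function
$$u=\overline{g_1(0)}\,g_1+\overline{g_2(0)}\,g_2,$$
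where $g_1,g_2$ correspond to $F$ and $\eta$. Like $m$, it does not depend on their choice.

\begin{theorem}\label{t6}
For every $\delta>0$ there is a constant $C$, independent of $\eta$, such that
$$\E\,\sup_{n\geq1}\ n^{(1-\gamma)/2-\delta}\,|\hat u(n)|\leq C.$$
\end{theorem}

Since $s>1/2$, the function $F$ is bounded almost surely by the Paley--Zygmund theorem, see \cite{K}.
So the Hankel operator $\Gamma v=\sum_k\langle F,z^kv\rangle z^k$ is bounded on $H^2$. We write
$(\cdot,\cdot)$ for the inner product in $L^2$ and put
$$R=(\eta+\eta^{-1}\Gamma^*\Gamma)^{-1}.$$
For $n\geq0$ let $T_i$ be the Taylor polynomial of $g_i$ of degree $n$, and let $\tau_i$ be the
polynomial that equals $z^n\overline{T_i}$ on $\T$. Define
\begin{equation}\label{e11}
\begin{aligned}
u_n&=g_1\tau_1+g_2\tau_2,\\
w_n&=g_2B^{n+1}g_1-g_1B^{n+1}g_2=z^{-n-1}(g_1T_2-g_2T_1).
\end{aligned}
\end{equation}
Note that $u_0=u$.

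\begin{lemma}\label{l8}
We have $Rz^n=u_n$ and $\Gamma u_n=\eta\sum_k\overline{\hat w_n(k)}\,z^k$.
\end{lemma}

\begin{proof}
Since $U\in SU(2)$, we have $\psi_1=-\eta\bar g_2$ and $\psi_2=\eta\bar g_1$. Hence
$$\varphi_Fu_n-(h_1\tau_1+h_2\tau_2)=\psi_1\tau_1+\psi_2\tau_2=\eta\,\overline{zw_n}
\quad\text{on }\T.$$
The last function has only negative frequencies, so it equals $P_-(\varphi_Fu_n)$. By \eqref{e4} this
is the second formula.

Let $v\in H^2$, and let $\chi$ be the vector of Lemma \ref{l6} for $g=v$, $\psi=P_-(\varphi_Fv)$. Its
entries are in $H^1\cap L^2=H^2$. With $\tau=(\tau_1,\tau_2)^T$ we get
\begin{align*}
\eta(v,u_n)+\eta^{-1}(\Gamma v,\Gamma u_n)&=(U\chi,U\tau)=(\chi,\tau)\\
&=\sum_{i=1}^2\sum_{l=0}^n\hat\chi_i(n-l)\hat g_i(l)=\hat v(n).
\end{align*}
This means that $R^{-1}u_n=z^n$.
\end{proof}

Write $X_k=|X_k|e^{i\theta_k}$. The phases $\theta_k$ are independent, uniformly distributed, and
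independent of the moduli. The next lemma is a Poincar\'e inequality in the phases, in which rotation
symmetry reduces the weight of the low frequencies.

\begin{lemma}\label{l9}
For integers $n,r\geq1$ we have $\E|\hat u(n)|^{2r}\leq r^{2r}\,\E\Delta_n^r$, where
$$\Delta_n=\sum_{k\geq1}\min\Big(1,\frac kn\Big)|X_k|^2
\big(|\widehat{u_0w_n}(k)|+|\widehat{u_nw_0}(k)|\big)^2.$$
\end{lemma}

\begin{proof}
Fix the moduli and regard $Y=\hat u(n)=(R1,z^n)$ as a function of the phases. It is bounded by
$1/\eta$. For almost all values of the other phases it is smooth in $\theta_k$. Denoting the derivative
in $\theta_k$ by a dot, we have $\dot R=-\eta^{-1}R(\dot\Gamma^*\Gamma+\Gamma^*\dot\Gamma)R$. Here
$\|\dot\Gamma\|=|X_k|$ and $\|\Gamma R\|\leq1/2$, so $\dot Y$ is bounded. By Lemma \ref{l8},
$$\dot Y=-\eta^{-1}\big[(\Gamma u_0,\dot\Gamma u_n)+(\dot\Gamma u_0,\Gamma u_n)\big].$$
Since $\dot\Gamma v=iX_k\sum_{j\leq k}\hat v(k-j)z^j$, the same lemma gives
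$(\dot\Gamma u_0,\Gamma u_n)=i\eta X_k\,\widehat{u_0w_n}(k)$, and likewise with $0$ and $n$
interchanged. Thus
\begin{equation}\label{e12}
|\partial Y/\partial\theta_k|\leq|X_k|\big(|\widehat{u_0w_n}(k)|+|\widehat{u_nw_0}(k)|\big).
\end{equation}

If every $\theta_k$ is replaced by $\theta_k+kt$, then $\Gamma$ becomes $D\Gamma D$, where
$Dv(z)=v(e^{it}z)$. So $R$ becomes $D^*RD$, and $Y$ is multiplied by $e^{-int}$. Consequently the
Fourier series of $Y^r$ on the infinite torus contains only characters $\exp(i\sum\nu_k\theta_k)$ with
$\sum k\nu_k=-rn$. Each of them satisfies $\sum_k\min(1,k/n)\,\nu_k^2\geq1$. This is clear if
$\nu_k\neq0$ for some $k\geq n$; otherwise the sum is at least $\sum k|\nu_k|/n\geq r$.

Apply Parseval's identity and \eqref{e12}, and integrate over the moduli:
$$\E|Y|^{2r}\leq\sum_k\min\Big(1,\frac kn\Big)\,\E\Big|\frac{\partial Y^r}{\partial\theta_k}\Big|^2
\leq r^2\,\E\big(|Y|^{2r-2}\Delta_n\big).$$
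H\"older's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t6}]
We may assume that $\delta<1$. Put $\eps=\delta/4$. For integers $K\geq1$ let $\rho_K=1-1/(2K)$, and let
$\mu_K$ be the maximum of $m_{F,\eta}$ on the circle $|z|=\rho_K$. For $q\geq1$ the function $m^q$ is
subharmonic, so $\mu_K^q$ is at most $CK$ times the mean of $m^q$ over $|z|=\rho_{2K}$. Theorem
\ref{t5} now gives $\E\mu_K^q\leq C_qK^{1+\gamma q}$. Summing over $K$ with $q>2/\eps$, we see that
every moment of
$$\Xi=\sup_{K\geq1}\big(K^{-\gamma-\eps}\mu_K+K^{-\eps}|\xi_K|\big)$$
is bounded uniformly in $\eta$.

Let $n\geq1$. We estimate the functions \eqref{e11} on the circle $|z|=\rho_K$. Since $m(0)\leq\mu_1$,
both $|u_0|^2$ and $|w_0|^2$ are at most $4\mu_1\mu_K$ there. Since $\rho_n^{n+1}\geq1/4$, we have
$\|\tau_i\|_2^2=\|T_i\|_2^2\leq C\mu_n$, and the mean of $|B^{n+1}g_i|^2$ over any circle
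$|z|=\rho\leq\rho_n$ is at most $C\mu_n$. It follows that the means of $|u_n|^2$ and $|w_n|^2$ over
$|z|=\rho_K$ are at most $C\mu_K\mu_n$. Here we use the first expression for $w_n$ if $K<n$, and the
second one if $K\geq n$. By Parseval's identity,
$$\sum_{K\leq k<2K}\big(|\widehat{u_0w_n}(k)|^2+|\widehat{u_nw_0}(k)|^2\big)
\leq C\mu_1\mu_K^2\mu_n\leq C\,\Xi^4K^{2\gamma+2\eps}n^{\gamma+\eps}.$$
For these $k$ we have $|X_k|^2\leq C\,\Xi^2K^{-1-2\gamma+2\eps}$. Summing over $K=1,2,4,\dots$, we obtain
$$\Delta_n\leq C\,\Xi^6n^{\gamma+\eps}\sum_K\min\Big(1,\frac Kn\Big)K^{4\eps-1}
\leq C\,\Xi^6n^{\gamma-1+5\eps}.$$
By Lemma \ref{l9},
$$\E\big(n^{(1-\gamma)/2-4\eps}|\hat u(n)|\big)^{2r}\leq C_r\,n^{-3\eps r}.$$
It remains to choose $r$ with $3\eps r>1$ and to sum over $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Suppose first that $s>2/p-1/2$, that is, $\gamma>2/p-1$. By H\"older's inequality, $D_\gamma$ is
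continuously and densely embedded in $\ell^p$. By Theorem \ref{t1} (i), $F$ is almost surely cyclic in
$D_\gamma$, and hence in $\ell^p$.

Now let $\gamma<2/p-1$, and choose $\delta>0$ with $(1-\gamma)/2-\delta>1-1/p$. Put $\alpha=3\gamma/2$.
Then $F\in D_\alpha$ almost surely, and the sum \eqref{e2} converges. By \eqref{e9}, Theorem \ref{t6}
and Fatou's lemma, almost surely there is a sequence $\eta\to0$ along which
$$\|g_1\|_{D_{-\alpha}}^2+\|g_2\|_{D_{-\alpha}}^2+\sup_{n\geq1}n^{(1-\gamma)/2-\delta}|\hat u(n)|$$
stays bounded. We may assume that $g_i\to G_i$ weakly in $D_{-\alpha}$. Then $u$ converges
coefficientwise to
$$G=\overline{G_1(0)}\,G_1+\overline{G_2(0)}\,G_2.$$
By Lemma \ref{l5}, $G(0)>0$ and $\langle B^nF,G\rangle=0$ for all $n\geq0$. Finally,
$\hat G(n)=O(n^{\delta-(1-\gamma)/2})$, so by the choice of $\delta$ the function $G$ lies in the dual of
$\ell^p$. Therefore $F$ is not cyclic in $\ell^p$.
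\end{proof}

\begin{thebibliography}{ABFP}

\bibitem[Ab]{Ab} E. Abakumov, {\it Cyclicity and approximation by lacunary power series}, Michigan
Math. J. 42 (1995), 277--299.

\bibitem[AP]{AP} E. Abakumov and A. Poltoratski, {\it Pseudocontinuation and cyclicity for random power
series}, arXiv:0704.2789.

\bibitem[ARR]{ARR} A. Aleman, S. Richter and W. T. Ross, {\it Pseudocontinuations and the backward
shift}, Indiana Univ. Math. J. 47 (1998), 223--276.

\bibitem[ARS]{ARS} A. Aleman, S. Richter and C. Sundberg, {\it Invariant subspaces for the backward
shift on Hilbert spaces of analytic functions with regular norm}, Contemp. Math. 404 (2006), 1--25.

\bibitem[ABFP]{ABFP} C. Apostol, H. Bercovici, C. Foias and C. Pearcy, {\it Invariant subspaces,
dilation theory, and the structure of the predual of a dual algebra, I}, J. Funct. Anal. 63 (1985),
369--404.

\bibitem[BGT]{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, {\it Regular Variation}, Cambridge
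Univ. Press, 1987.

\bibitem[BS]{BS} J. Breuer and B. Simon, {\it Natural boundaries and spectral theory}, Adv. Math. 226
(2011), 4902--4920.

\bibitem[Ch]{Ch} J. P. R. Christensen, {\it On sets of Haar measure zero in abelian Polish groups},
Israel J. Math. 13 (1972), 255--260.

\bibitem[DV]{DV} S. Dostoglou and P. Valettas, {\it A probabilistic approach to strong natural
boundaries}, Math. Z. 313 (2026), article 48.

\bibitem[DSS]{DSS} R. G. Douglas, H. S. Shapiro and A. L. Shields, {\it Cyclic vectors and invariant
subspaces for the backward shift operator}, Ann. Inst. Fourier 20 (1970), 37--76.

\bibitem[H]{H} H. Hedenmalm, {\it An invariant subspace of the Bergman space having the codimension two
property}, J. Reine Angew. Math. 443 (1993), 1--9.

\bibitem[K]{K} J.-P. Kahane, {\it Some Random Series of Functions}, 2nd ed., Cambridge Univ. Press,
1985.

\bibitem[Ro]{Ro} B. A. Rogozin, {\it An estimate for concentration functions}, Theory Probab. Appl. 6
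(1961), 94--97.

\bibitem[RS1]{RS1} W. T. Ross and H. S. Shapiro, {\it Generalized Analytic Continuation}, University
Lecture Series 25, Amer. Math. Soc., 2002.

\bibitem[RS2]{RS2} W. T. Ross and H. S. Shapiro, {\it Prolongations and cyclic vectors}, Comput.
Methods Funct. Theory 3 (2004), 453--483.

\bibitem[W]{W} F. Wegner, {\it Bounds on the density of states in disordered systems}, Z. Phys. B 44
(1981), 9--15.

\bibitem[WM]{WM} N. Wiener and P. Masani, {\it The prediction theory of multivariate stochastic
processes, I}, Acta Math. 98 (1957), 111--150.

\end{thebibliography}

\end{document}
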